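\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title[Closed forms of Heine's series]
{Heine's series has no strange evaluations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the nonresonant one-parameter families on which Heine's
series ${}_2\phi_1(a,b;c;q,z)$ has a closed form. Here $a,b,c,z$ are
arbitrary monomials in a free variable, and nonresonant means that none of
$a$, $b$, $c/a$, $c/b$, $z$, $abz/c$ is a constant integral power of $q$.
For every $0<|q|<1$, the series is a finite sum of $q$-products if and only
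if, up to Heine's transformations, it is contiguous to the $q$-Kummer sum or
to the even part of the $q$-binomial series. In contrast with Gau{\ss}'s
function, there are no sporadic evaluations. The proof counts zeros on the
elliptic curve $\C^*/q^\Z$. As an application we add one member to the curious
expansions of Gasper and Schlosser.
\end{abstract}

\maketitle

\section{Introduction}

Thomae's $q$-analogue of Euler's beta integral (cf.\ \cite[\S1.11]{GR}),
\begin{equation*}
\int_0^1t^{\alpha-1}\frac{(qt;q)_\infty}{(q^\beta t;q)_\infty}\,d_qt
=\frac{\Gamma_q(\alpha)\Gamma_q(\beta)}{\Gamma_q(\alpha+\beta)},
\end{equation*}
is the basic example of a $q$-integral with a closed form. One more pair of
factors in the integrand produces Heine's series,
\begin{equation}\label{qeuler}
\int_0^1t^{\alpha-1}
\frac{(qt;q)_\infty(ct;q)_\infty}{(at;q)_\infty(bt;q)_\infty}\,d_qt
=(1-q)\frac{(q;q)_\infty(c;q)_\infty}{(a;q)_\infty(b;q)_\infty}\,
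{}_2\phi_1\!\left[\begin{matrix}a,b\\c\end{matrix};q,q^\alpha\right],
\end{equation}
and this can be evaluated only for special parameters.

Gasper and Schlosser \cite{GS} remark on the lack of a general method for
finding closed forms of integrals. They obtain their curious expansions and
beta-type integrals by inserting known identities, among them the
$q$-Gau{\ss} and $q$-Kummer sums for \eqref{qeuler}, into a matrix inversion.
This raises the question whether the known summations for Heine's series are
all that exist.

For Gau{\ss}'s function the classical summations are far from all. There are
many ``strange'' evaluations with one free parameter, such as
\begin{equation*}
{}_2F_1\!\left[\begin{matrix}-a,\frac12-a\\2a+\frac32\end{matrix};-\frac13\right]
=\Big(\frac89\Big)^{2a}
\frac{\Gamma(2a+\frac32)\Gamma(\frac43)}{\Gamma(2a+\frac43)\Gamma(\frac32)};
\end{equation*}
see \cite{GSt,Eb,BF,Zu}. Iwasaki \cite{Iw} proposed to enumerate them, and
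necessary conditions are proved in \cite{Iw,IK}. The $q$-analogues of strange
evaluations found in \cite{GSt2,GR2} involve several bases or longer series.
For Heine's series itself, the recurrence along any given family follows from
the three-term relations \cite{Su} and can be tested by an algorithm
\cite{APP}. Roques \cite{Ro} computed its Galois group when only $z$ varies.
We know of no earlier result that covers all families at once.

We allow $a,b,c,z$ to be monomials in a free variable, with any exponents and
any coefficients. We set aside the resonant families, on which Heine's
transformations make a numerator parameter a fixed integral power of $q$. The
$q$-binomial and $q$-Gau{\ss} sums belong to these. Our main result,
Theorem~\ref{main}, says that every other closed form comes, by contiguous
relations and Heine's transformations, from one of the two identities
\begin{equation}\label{kum1}
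{}_2\phi_1\!\left[\begin{matrix}a,-a\\-q\end{matrix};q,z\right]
=\frac{(a^2z;q^2)_\infty}{(z;q^2)_\infty}
\end{equation}
and, with $r$ either square root of $q$,
\begin{equation}\label{kum2}
{}_2\phi_1\!\left[\begin{matrix}a,ar\\r\end{matrix};q,z^2\right]
=\frac12\left(\frac{(az;r)_\infty}{(z;r)_\infty}
+\frac{(-az;r)_\infty}{(-z;r)_\infty}\right).
\end{equation}
Both follow at once from the $q$-binomial theorem, and \eqref{kum1} is a Heine
transform of the $q$-Kummer sum. There are no exceptional families and no
exceptional values of $q$.

We first write the contiguous relations in a symmetric form and list four
solutions. A closed form turns these into four functions satisfying
first-order $q$-difference equations. We then bound the number of their zeros
from above by their growth, and from below by comparing their behaviour at $0$
and $\infty$. Such a comparison goes back to Birkhoff \cite{Bi}. For $q=1$,
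Iwasaki \cite{Iw} drew necessary conditions from the poles and the growth of a
product formula. In the last section we return to the expansions of \cite{GS}.

\section{Preliminaries}

\subsection{Heine's series}

Fix $0<|q|<1$. We abbreviate $(x;q)_n$ to $(x)_n$, and put
$\theta(x)=(x)_\infty(q/x)_\infty$ and $\N=\{0,1,2,\dots\}$. We write
$x\equiv y$ if $x/y\in q^\Z$. Let $\phi(a,b;c;z)$ be Heine's series,
continued meromorphically in $z$. We use the coordinates
\begin{equation*}
a=sy_1,\qquad b=sy_2,\qquad c=y_1y_2,\qquad z=y_3/s.
\end{equation*}
The six quantities $a,b,abz/c,c/b,c/a,z$ then become $sy_i$ and $y_i/s$ for
$i=1,2,3$. Put
\begin{equation*}
\Psi(s;y_1,y_2,y_3)=(c)_\infty(z)_\infty\,\phi(a,b;c;z).
\end{equation*}

\begin{Lemma}[Rogers' symmetry \cite{Rg}]\label{rogers}
We have
\begin{equation}\label{jackson}
\Psi=\sum_{n\ge0}\frac{(sy_1)_n(y_1/s)_n}{(q)_n}\,
(y_1y_2q^n)_\infty(y_1y_3q^n)_\infty(-y_2y_3)^nq^{\binom n2}.
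\end{equation}
Thus $\Psi$ is holomorphic for $s\ne0$. It is invariant under $s\mapsto1/s$
and under all permutations of $y_1,y_2,y_3$.
\end{Lemma}

\begin{proof}
Formula \eqref{jackson} is Jackson's transformation \cite[Eq.~(III.4)]{GR}.
It is symmetric in $y_2,y_3$ and in $s,1/s$, while the definition of $\Psi$
is symmetric in $y_1,y_2$.
\end{proof}

\subsection{Contiguous relations}

Let $T_i$ be the shift $y_i\mapsto qy_i$, and let $S$ multiply all of
$s,y_1,y_2,y_3$ by $q^{1/2}$. These generate all shifts of $a,b,c,z$ by
integral powers of $q$. Let $e_1,e_2,e_3$ be the elementary symmetric
functions of the $y_i$, and put
\begin{equation*}
P(y)=(1-sy)(1-y/s),\qquad
L=\begin{pmatrix}0&1\\(s+s^{-1}-e_1)/e_3&(1-e_2)/e_3\end{pmatrix}.
\end{equation*}
We call $f$, or the vector $Y=(f,f')^t$, a \emph{solution} if
\begin{align}
P(y_i)\,T_iY&=(I+y_iL)\,Y\qquad(i=1,2,3),\label{cont1}\\
(1-sy_1)(1-sy_2)(1-sy_3)\,Sf&=-s^2f-sf'.\label{cont2}
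\end{align}
Here $f'$ is not a derivative. It is determined by $f$ through the first row
of \eqref{cont1}.

For $\{j,k,m\}=\{1,2,3\}$ let $\iota_j$ replace $y_k,y_m$ by $q/y_k,q/y_m$,
and let $\iota_0$ be the identity. These maps form a Klein four-group. Write
$s=q^u$ and $y_i=q^{u_i}$, and define $\Pi_0=1$ and
\begin{equation*}
\Pi_j=q^{(u_j-u)(1-u_k-u_m)}\,
\frac{(sy_k)_\infty(sy_m)_\infty}{(qs/y_k)_\infty(qs/y_m)_\infty}.
\end{equation*}

\begin{Lemma}\label{four}
The functions $f_j=\Pi_j\cdot(\Psi\circ\iota_j)$, $j=0,1,2,3$, are solutions.
\end{Lemma}

\begin{proof}
For $|z|<1$ put
\begin{equation*}
t_\nu=z^\nu\,\frac{(a)_\infty(b)_\infty(q^{\nu+1})_\infty(cq^\nu)_\infty(z)_\infty}
{(aq^\nu)_\infty(bq^\nu)_\infty(q)_\infty}.
\end{equation*}
Then $f_0$ is the sum of the $t_\nu$ over $\nu\in\Z$, and $f_3$ is their sum
over $\nu\in1-u_1-u_2+\Z$. Both sums terminate below, and the shifts preserve
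both ranges. We have
\begin{gather*}
T_3t_\nu=\frac{q^\nu t_\nu}{1-z},\qquad
T_1t_\nu=\frac{(1-aq^\nu)\,t_\nu}{(1-a)(1-cq^\nu)},\\
(1-q^{\nu+1})\,t_{\nu+1}=z(1-a)(1-b)\,St_\nu
=\frac{z(1-aq^\nu)(1-bq^\nu)}{1-cq^\nu}\,t_\nu .
\end{gather*}
Summing over $\nu$, we obtain for $f=f_0$ and $f=f_3$
\begin{align*}
f-(1-z)T_3f&=z(1-a)(1-b)\,Sf\\
&=\tfrac{bz}c\big(f-a(1-z)T_3f\big)+z(1-a)\big(1-\tfrac bc\big)T_1f,
\end{align*}
together with Heine's difference equation
\begin{equation*}
f-\big(1+\tfrac cq-(a+b)z\big)T_3f
+\tfrac cq(1-qz)\big(1-\tfrac{qabz}c\big)T_3^2f=0.
\end{equation*}
Define $f'$ by the first row of \eqref{cont1} with $i=3$. The three relations
then become \eqref{cont2}, the first row for $i=1$, and the second row for
$i=3$. The first row for $i=2$ follows by symmetry in $a$ and $b$. The other
second rows follow from $T_iT_3=T_3T_i$. Finally, the system is symmetric in
the $y_i$, so $f_1$ and $f_2$ are solutions too.
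\end{proof}

Write $(f_j,f_j')^t=\Pi_jV_j$. Since $T_j\Pi_j=(q/y_ky_m)\Pi_j$, we have
\begin{equation*}
V_j=B_j\cdot(V_0\circ\iota_j),\qquad
B_j=\begin{pmatrix}1&0\\(q/y_ky_m-1)/y_j&q/y_ky_m\end{pmatrix}.
\end{equation*}
So all $V_j$ are holomorphic on $(\C^*)^4$. If $\iota_l=\iota_{l'}\iota_j$,
then a comparison of exponents gives
\begin{equation}\label{cocycle}
\Pi_l=\Pi_j\cdot(\Pi_{l'}\circ\iota_j),\qquad
V_l=B_j\cdot(V_{l'}\circ\iota_j).
\end{equation}
The map $s\mapsto1/s$ fixes each $V_j$. It multiplies $\Pi_j$ by
\begin{equation*}
q^{2u(1-u_k-u_m)}\,\frac{\theta(y_k/s)\theta(y_m/s)}{\theta(sy_k)\theta(sy_m)},
\end{equation*}
which is invariant under integral shifts of $u$ and the $u_i$.

\begin{Lemma}\label{props}
\begin{enumerate}
\item[(a)] For $\{j,k,m\}=\{1,2,3\}$,
\begin{equation}\label{cas}
\det(V_0,V_j)=-y_j^{-1}\,\theta(y_ky_m)\,(sy_j)_\infty(y_j/s)_\infty .
\end{equation}
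\item[(b)] If no $y_i/s$ lies in $q^{-\N}$, or if no $sy_i$ does, then
$V_0\ne0$.
\item[(c)] If $y_1y_2=q^{n+1}$ with $n\ge1$, then
$V_3=(y_3/s)^n(qs/y_1)_n(qs/y_2)_n\,V_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Take $j=3$. As $\det(I+y_3L)=P(y_3)/y_1y_2$, the function
$W=y_3\det(V_0,V_3)$ satisfies $T_3W=W/P(y_3)$. It is holomorphic at $y_3=0$,
with value $(q/c-1)(c)_\infty(q^2/c)_\infty=-\theta(c)$. This gives
\eqref{cas}.

(b) By symmetry suppose that no $y_i/s$ lies in $q^{-\N}$, and that $V_0=0$
at some point. By \eqref{cont1}, $V_0$ still vanishes after applying $T_i$, as
long as $sy_i\ne1$. Apply $T_1,T_2,T_3$ cyclically. Either we reach a point
with, say, $sy_1=1$, where $\Psi=(y_2/s)_\infty(y_3/s)_\infty\ne0$ by
\eqref{jackson}; or all $y_i$ tend to $0$, and then $\Psi\to1$. Both are
contradictions.

(c) With $u_1+u_2=n+1$, the two ranges of summation in the proof of
Lemma~\ref{four} coincide. Hence $V_3=V_0/\Pi_3$.
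\end{proof}

By \eqref{cont1} and \eqref{cont2}, every shift acts on all solution vectors
by one rational matrix. Its determinant can be read off from
$\Pi_3\det(V_0,V_3)$. It follows that the matrix and its inverse have, apart
from monomials, only denominators of the form $1-q^nsy_i$ and $1-q^ny_i/s$.

\subsection{Terms and their divisors}

A \emph{term} is a function $h\not\equiv0$, meromorphic in $\log w$, whose
\emph{multiplier} $h(qw)/h(w)$ is rational in $w$. Examples are rational
functions, powers of $w$, theta functions, $q$-shifted factorials of
monomials, and products and quotients of these.

Let $E=\C^*/q^\Z$, and let $h$ be a term that is single-valued on $\C^*$. For
$x\in E$, the order of $h$ is the same at all sufficiently small
representatives of $x$. These orders form a divisor $\dv^+h$ on $E$. The
sufficiently large representatives define $\dv^-h$ in the same way. We use
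two facts.
\begin{enumerate}
\item[(F1)] $\dv^+h-\dv^-h$ is the image in $E$ of the divisor of the
multiplier.
\item[(F2)] If the multiplier is asymptotic to $Cw^{-N}$ as $w\to0$, then
$\deg\dv^+h=N$. Moreover, for generic $w$,
$\log|h(q^nw)|=\frac12Nn^2\log|1/q|+O(n)$ as $n\to\infty$.
\end{enumerate}
The degree formula is the argument principle on a small annulus. The rest
follows by iterating the functional equation.

The \emph{slope} of a monomial $f=f_0w^n$ is $n$. If $n\ne0$, we let $[f]$ be
the reduced divisor on $E$ where $f\equiv1$. It is a coset of the $n$-torsion
subgroup $E[n]$ and has degree $n^2$. If $n=0$ we put $[f]=0$. For
$h=(f)_\infty$, the pair $(\dv^+h,\dv^-h)$ is $(0,[f])$ if $n\ge0$, and
$([f],0)$ if $n\le0$.

\section{The closed forms of Heine's series}

A \emph{line} is a family $(a,b,c,z)$ of four nonzero monomials in $w$, not
all constant. It is \emph{resonant} if one of
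\begin{equation*}
a,\quad b,\quad c/a,\quad c/b,\quad z,\quad abz/c
\end{equation*}
is a constant in $q^\Z$. A function has a \emph{closed form} on the line if,
after a substitution $w\mapsto w^N$, it is a finite sum of terms. The
substitution allows for products in any base of the form $\zeta q^\lambda$,
with $\zeta$ a root of unity and $\lambda$ a positive rational number.

A line is \emph{of Kummer type} if one of the three pairs
\begin{equation*}
(c,\,a/b),\qquad(az,\,c/bz),\qquad(bz,\,c/az)
\end{equation*}
consists of two constants in the same class $\epsilon q^\Z$, where
$\epsilon\in\{-1,q^{1/2},-q^{1/2}\}$. The three pairs are
$(y_ky_m,y_k/y_m)$. So the condition is that two of the $y_i$ are constants
with
\begin{equation}\label{ktype}
y_k^2\equiv y_m^2\equiv1,\qquad y_k\not\equiv y_m.
\end{equation}

After substituting $w\mapsto w^2$, we may assume that $s,y_1,y_2,y_3$ are
monomials. On a nonresonant line, all solution vectors then satisfy a system
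\begin{equation}\label{system}
Y(qw)=A(w)Y(w),\qquad A\in GL_2(\C(w)).
\end{equation}
It is \emph{reducible} if there are a nonzero rational row vector $\omega$
and a rational function $\rho$ such that
\begin{equation}\label{omega}
\omega(qw)A(w)=\rho(w)\,\omega(w).
\end{equation}

\begin{Theorem}\label{main}
Let $0<|q|<1$. Consider a nonresonant line on which $c$ is not a constant in
$q^{-\N}$. The following are equivalent.
\begin{enumerate}
\item[(i)] The series $\phi(a,b;c;z)$ has a closed form on the line.
\item[(ii)] The system \eqref{system} is reducible after some substitution
$w\mapsto w^N$.
\item[(iii)] The line is of Kummer type.
\end{enumerate}
When they hold, the closed form has at most two terms.
\end{Theorem}

The $q$-Kummer sum \cite[Eq.~(II.9)]{GR} has $(bz,c/az)=(-q,-1)$. The
$q$-analogues of Bailey's sum and of Gau{\ss}'s second sum
\cite[Eqs.~(II.10), (II.11)]{GR} are the cases $y_1=-y_2=q^{1/2}$ and
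$y_2=-y_3=q^{1/2}$ of \eqref{jackson}. Each has two free parameters, and
Theorem~\ref{main} shows that giving up one of them leads to nothing new.

\begin{proof}[Proof of {\rm(iii)}$\Rightarrow${\rm(i)} and
{\rm(i)}$\Rightarrow${\rm(ii)}]
The series $\phi$ has a closed form if and only if $\Psi$ has one. Assume
(iii). By Lemma~\ref{rogers} we may suppose that
$c\equiv a/b\equiv\epsilon$. The line is then a shift of one on which
\eqref{kum1} or \eqref{kum2} applies. By the contiguous relations, $\Psi$ is
a rational combination of the values of $\Psi$ and $T_3\Psi$ on that line.
This gives a closed form with at most two terms.

Assume (i), so that $\Psi=h_1+\dots+h_n$ with terms $h_i$. Let $M=\C(w)^2$
carry the operator $\omega\mapsto\omega(qw)A(w)$. The map
$\omega\mapsto\omega V_0$ takes this operator to the shift of $w$, and it is
nonzero by Lemma~\ref{props}(b). If (ii) failed, $M$ would be simple. The map
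would then be injective, and $M$ would be generated by $(1,0)$. So $M$ would
embed in $\sum_i\C(w)h_i$, whose simple submodules have dimension one. This
is a contradiction.
\end{proof}

\begin{Remark}
The last argument applies to any nonzero solution of \eqref{system}, including
a sequence defined only at the points $w=w_0q^n$. So Theorem~\ref{main} also
covers terminating summations with a nonzero sum. In the language of
difference Galois theory \cite{PS}, the failure of (ii) means that the Galois
group of \eqref{system} contains $SL_2(\C)$.
\end{Remark}

The next two sections prove that (ii) implies (iii).

\section{Counting zeros}\label{seccount}

Assume \eqref{omega} on a nonresonant line. Let $\sigma,\eta_1,\eta_2,\eta_3$
be the slopes of $s,y_1,y_2,y_3$. We scale $\omega$ so that its entries are
Laurent polynomials without a common zero in $\C^*$, and put
\begin{equation*}
G_j=\omega V_j\qquad(j=0,1,2,3).
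\end{equation*}
These functions are holomorphic on $\C^*$. Each $\Pi_jG_j$ that is not
identically zero has multiplier $\rho$. Hence each $G_j$ is zero or a term.
In the second case we write
\begin{equation*}
Z_j^\pm=\dv^\pm G_j\ge0,\qquad N_j^\pm=\deg Z_j^\pm,\qquad
J_j=Z_j^+-Z_j^-.
\end{equation*}

We may permute the $y_i$, invert $s$, invert $w$, apply some $\iota_j$, or
shift the line. By \eqref{cocycle} and the remark after it, these operations
preserve our hypotheses and permute the $G_j$, up to rational factors. They
also preserve condition \eqref{ktype}. We always arrange that $\sigma\ge0$.
By \emph{reversal} we mean inverting both $w$ and $s$. This exchanges the ends
$0$ and $\infty$, keeps $\sigma$, and changes the signs of all $\eta_i$.

Let $\kappa_j$ be the sum of the slopes of the three monomials
$y_i\circ\iota_j$. We call $V_j$ \emph{tame at $0$} if the sum of any two of
these slopes is $\ge0$, and \emph{tame at $\infty$} if each such sum is
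$\le0$. At each end some $V_j$ is tame. If $V_j$ is tame at $0$, then
$\kappa_j\ge\max_i|\eta_i|$.

\begin{Lemma}\label{growth}
Let $V_j$ be tame at $0$. Then
\begin{equation*}
\log\|V_j(q^nw)\|\le\tfrac14(\sigma-\kappa_j)^2n^2\log|1/q|+O(n)
\qquad(n\to\infty).
\end{equation*}
If $\kappa_j\ge\sigma$, then $V_j$ has at most a pole at $w=0$. Consequently,
if $G_j$ is not zero, then $N_j^+\le\frac12(\sigma-\kappa_j)^2$, and $Z_j^+=0$
when $\kappa_j\ge\sigma$.
\end{Lemma}

\begin{proof}
We may take $j=0$, with $\eta_1$ the largest slope. Let $|w|\le1$. In
\eqref{jackson} all factors are bounded except $(y_1/s)_n(y_2y_3)^n$. We have
$|(x)_n|\le C\sum_{m\le n}|q|^{\binom m2}|x|^m$. Since $\eta_2+\eta_3\ge0$,
it follows that
\begin{equation*}
|\Psi|\le C\sum_{n\ge m\ge0}C^n|q|^{\binom n2+\binom m2}
|w|^{m(\kappa_0-\sigma)}
\le C_1\sum_{m\ge0}C_1^m|q|^{m^2}|w|^{m(\kappa_0-\sigma)}.
\end{equation*}
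The same holds for $T_3\Psi$. The first two claims follow, and the last one
is then a consequence of (F2).
\end{proof}

These estimates are locally uniform in the coefficients of the monomials. We
need this when two of the four solutions coincide.

\begin{Lemma}\label{log}
Suppose that $\eta_1\ge0$ and that $y_2,y_3$ are constants with $y_2y_3=q$.
There is a vector $V^*$, holomorphic on $\C^*$ and satisfying the estimates
of Lemma~\ref{growth} for $V_0$, such that
\begin{equation}\label{caslog}
\det(V_0,V^*)=Cy_1^{-1}(sy_1)_\infty(y_1/s)_\infty,\qquad C\ne0,
\end{equation}
and such that $V^*+\Lambda V_0$ solves \eqref{system}, where
\begin{equation*}
\Lambda=u-u_1-\sum_{i=2,3}\,\sum_{n\ge0}\frac{sy_iq^n}{1-sy_iq^n}.
\end{equation*}
\end{Lemma}

\begin{proof}
At $u_2+u_3=1$ we have $V_1=V_0$ and $\Pi_1=1$. Apply
$\partial=y_3\,\partial/\partial y_3$ to the solution $\Pi_1V_1-V_0$, which
vanishes there. We obtain the solution $V^*+\Lambda V_0$, with
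$V^*=\partial(V_1-V_0)$ and $\Lambda=\partial\log\Pi_1$. Differentiating
\eqref{cas} gives \eqref{caslog}. The estimates follow from Cauchy's
inequality.
\end{proof}

If all $|\eta_i|\le\sigma$, then each of the monomials $sy_i^{\pm1}$ tends to
$0$ with $w$ or is a constant outside $q^\Z$. So Lemma~\ref{props}(b) gives
\begin{equation}\label{nonzero}
V_j(w)\ne0\quad\text{for small and for large $w$, if all $|\eta_i|\le\sigma$.}
\end{equation}

\begin{Lemma}\label{nonvan}
No $G_j$ vanishes identically.
\end{Lemma}

\begin{proof}
Suppose that $G_j$ is zero. Then $V_j=h\cdot(\omega_2,-\omega_1)^t$ for a
holomorphic term $h$, and $\det(V_j,V)=h\,\omega V$ for every vector $V$.

Assume first that all $\eta_i=0$, and take $j=0$. By \eqref{nonzero},
$\dv^+h=0$. If $y_2y_3\not\equiv1$, put $V=V_1$. Otherwise shift the line so
that $y_2y_3=q$, and put $V=V^*$. By \eqref{cas} or \eqref{caslog},
$\omega V$ is a term with $\deg\dv^+(\omega V)=\sigma^2>0$. But the growth of
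$V$ allows at most $\sigma^2/2$.

Now assume that some $\eta_i\ne0$. Then $V_j$ is not tame at both ends. By
symmetry we may assume that $j=3$, that $V_0$ is tame at $0$, and that $V_3$
is not. Then $X=\eta_1+\eta_2$ is positive, for otherwise $V_0$ and $V_3$
would have the same three slopes. By \eqref{cas}, $G_0$ is not zero.

If all $|\eta_i|\le\sigma$, then $\dv^+h=0$, and \eqref{cas} gives
\begin{equation*}
N_0^+=X^2+(\sigma-\eta_3)^2>\tfrac12(\sigma-\eta_3-X)^2.
\end{equation*}
This contradicts Lemma~\ref{growth}.

Otherwise $\kappa_0>\sigma$, so $Z_0^+=0$. Consider the small points over the
$X^2$ classes of $[y_1y_2]$. At such a point $y_1y_2=q^{n+1}$ with $n$ large.
Since $G_3=0$ and $G_0\ne0$ there, Lemma~\ref{props}(c) forces
$(qs/y_1)_n(qs/y_2)_n=0$. If $(qs/y_1)_n=0$, then both $qs/y_1$ and $q/sy_2$
lie in $q^{-\N}$. For arbitrarily small $w$ on a nonresonant line, this
requires both slopes to be negative. Their sum is $-X$, so at most $X^2/4$
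classes qualify. The same holds for the other factor. This gives
$X^2\le X^2/2$, a contradiction.
\end{proof}

We now compare the four functions. Put
\begin{gather*}
D_i=\sgn(\sigma+\eta_i)\,[sy_i]-\sgn(\sigma-\eta_i)\,[s/y_i],\\
\delta(\eta)=\sgn(\eta)\max(|\eta|-\sigma,0)^2 .
\end{gather*}

\begin{Lemma}\label{compare}
For $\{j,k,m\}=\{1,2,3\}$ we have
\begin{align}
J_j&=J_0+D_k+D_m,\label{jump}\\
N_j^+&=N_0^++2(\sigma-\eta_j)(\eta_k+\eta_m)+\delta(\eta_k)+\delta(\eta_m).
\label{degree}
\end{align}
\end{Lemma}

\begin{proof}
The terms $G_0/G_j$ and $\Pi_j$ have the same multiplier. For the factor
$(sy_k)_\infty/(qs/y_k)_\infty$ of $\Pi_j$, we have $\dv^+-\dv^-=-D_k$ and
$\deg\dv^+=-\delta(\eta_k)$, and similarly with $m$ in place of $k$. The
power of $q$ in $\Pi_j$ has multiplier $Cw^{2(\sigma-\eta_j)(\eta_k+\eta_m)}$.
Now apply (F1) and (F2).
\end{proof}

\section{Completion of the proof}

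By the symmetries listed in Section~\ref{seccount}, we may assume that
\begin{equation*}
\sigma\ge0,\qquad\eta_1\ge\eta_2\ge\eta_3\ge0 .
\end{equation*}
We must prove \eqref{ktype} for some pair of indices.

\subsection{The case $\eta_1\le\sigma$}

Here $\sigma>0$ and $D_i=[sy_i]-[s/y_i]$. All $\delta(\eta_i)$ vanish, so
\eqref{degree} says that $N_j^+-\frac12(\sigma-\kappa_j)^2$ does not depend
on $j$. By Lemma~\ref{growth} it is $\le0$. Reversal gives
$N_j^-\le\frac12(\sigma+\kappa_j)^2$. Hence the divisor
$Z=\sum_{j=0}^3(Z_j^++Z_j^-)$ satisfies
\begin{equation}\label{upper}
\deg Z\le4\sigma^2+4(\eta_1^2+\eta_2^2+\eta_3^2).
\end{equation}

\begin{Lemma}\label{local}
At every point $x\in E$ we have $Z(x)\ge2\sum_i|D_i(x)|$.
\end{Lemma}

\begin{proof}
Let $I$ be the set of $i$ with $D_i(x)\ne0$, and suppose $n=|I|\ge1$. The map
$\iota_j$ changes the signs of $D_k$ and $D_m$, and reversal changes all three
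signs. So we may assume that $D_i(x)=1$ for $i\in I$. In the rest of the
proof all divisors are evaluated at $x$.

If $Z_0^-=0$, then $J_0\ge0$, and \eqref{jump} gives
$Z\ge J_1+J_2+J_3\ge2n$.

If $Z_0^-\ge1$, let $l\in I$. At the large points over $x$, the factor
$(sy_l)_\infty$ in \eqref{cas} vanishes. By \eqref{nonzero}, $V_l$ is a
multiple of $V_0$ there, so $Z_l^-\ge1$. Moreover
\begin{equation*}
Z_l^++Z_0^-\ge Z_l^-+J_l-J_0\ge1+(n-1).
\end{equation*}
Adding this, for one $l$, to $\sum_{l\in I}Z_l^-\ge n$ gives $Z\ge2n$.
\end{proof}

Let $c_i$ be the number of common points of $[sy_i]$ and $[s/y_i]$. Then
$\sum_x|D_i(x)|=2\sigma^2+2\eta_i^2-2c_i$. So \eqref{upper} and
Lemma~\ref{local} give
\begin{equation}\label{cs}
c_1+c_2+c_3\ge2\sigma^2 .
\end{equation}
If $\eta_i=0$, then $c_i=\sigma^2$ when $y_i^2\equiv1$, and $c_i=0$ otherwise.
If $\eta_i=\sigma$, then $c_i=0$. If $0<\eta_i<\sigma$, then
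$\gcd(\sigma+\eta_i,\sigma-\eta_i)$ divides $2\sigma$ and is less than
$\sigma$, so $c_i\le\frac49\sigma^2$. As $1+\frac89<2$, inequality \eqref{cs}
forces two of the $y_i$ to be constants with $y_i^2\equiv1$. We call them
$y_2$ and $y_3$. If $y_2\not\equiv y_3$, we are done.

Suppose that $y_2\equiv y_3$. After a shift, $y_2y_3=q$. By Lemma~\ref{log},
the function
\begin{equation}\label{periodic}
\frac{\omega V^*}{G_0}+\Lambda
\end{equation}
is invariant under $w\mapsto qw$. Let $x$ be one of the $\sigma^2$ points of
$[sy_2]$. The function $\Lambda$ has poles at the large points over $x$, and
none at the small ones. So $\omega V^*/G_0$ has poles over $x$ at one of the
two ends, and $Z_0^+(x)+Z_0^-(x)\ge1$. By symmetry the same holds for each
$G_j$, so $Z(x)\ge4$.

At $x$ we have $s^2\equiv1$. Hence all $D_i(x)$ vanish, and these zeros were
not counted in \eqref{cs}. We therefore get $c_1+c_2+c_3\ge3\sigma^2$, so
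$y_1$ is also a constant with $y_1^2\equiv1$. If $y_1\not\equiv y_2$, we are
done.

Finally, let $y_1\equiv y_2$. Then \eqref{caslog} vanishes over $x$ at both
ends. By \eqref{nonzero}, $\omega V^*$ vanishes at those of these points where
$G_0$ does. A pole of $\omega V^*/G_0$ therefore requires a multiple zero of
$G_0$. Thus $Z(x)\ge8$ and $c_1+c_2+c_3\ge4\sigma^2$, which is impossible.

\subsection{The case $\eta_1>\sigma$}

Now $N_0^+=0$ by Lemma~\ref{growth}, and
$\delta(\eta_i)\le(\eta_1-\sigma)\eta_i$. So \eqref{degree} gives
\begin{equation*}
0\le N_1^+\le-(\eta_1-\sigma)(\eta_2+\eta_3).
\end{equation*}
Hence $\eta_2=\eta_3=0$. Write $y=y_1$ and $\eta=\eta_1$, and let
$\alpha=y_2$ and $\beta=y_3$ be the two constants.

We claim that
\begin{equation}\label{distinct}
\alpha\beta\not\equiv1,\qquad\alpha/\beta\not\equiv1 .
\end{equation}
Suppose that $\alpha\beta\equiv1$, and shift so that $\alpha\beta=q$. By
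Lemmas~\ref{growth} and~\ref{log}, $R=\omega V^*/G_0$ is meromorphic at
$w=0$. So the Laurent series of $R(qw)-R(w)$ has no constant term. But
\eqref{periodic} is invariant, which makes this constant term
$\eta-\sigma\ne0$. The second claim follows from the first by reversal and
$\iota_3$. It remains to prove that $\alpha^2\equiv\beta^2\equiv1$.

Lemma~\ref{growth}, applied at both ends, gives
$Z_0^+=Z_1^+=Z_2^-=Z_3^-=0$. Thus $J_0,J_1\le0$, $Z_2^+=J_2$ and $Z_3^+=J_3$.
Put $\mathcal A=[y/s]$ and $\mathcal B=[sy]$, so that
$D_1=\mathcal A+\mathcal B$. By \eqref{jump},
\begin{equation*}
Z_2^+\le D_1+D_3,\qquad Z_2^+\le D_1-D_2,\qquad Z_2^+-Z_3^+=D_3-D_2.
\end{equation*}
By \eqref{distinct}, $D_3$ and $-D_2$ are nowhere both positive. Together
with \eqref{degree} this gives
\begin{equation}\label{z2}
Z_2^+\le\mathcal A+\mathcal B,\qquad\deg Z_2^+=\eta^2+\sigma^2 .
\end{equation}

Let $\Delta_{jl}=\det(V_j,V_l)$. Cramer's rule gives
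\begin{equation}\label{three}
\Delta_{01}G_2=\Delta_{02}G_1-\Delta_{12}G_0 .
\end{equation}
By \eqref{cas} and \eqref{cocycle}, $\dv^+\Delta_{01}=0$ and
\begin{equation*}
\dv^+\Delta_{02}=[y\beta]+[s/\alpha],\qquad
\dv^+\Delta_{12}=[y/\alpha]+[s\beta].
\end{equation*}
The quotient $F=\Delta_{02}G_1/\Delta_{12}G_0$ does not change if each $V_j$
is replaced by the solution $\Pi_jV_j$. So it is a function on $E$. Its
divisor is $\dv^+\Delta_{02}-\dv^+\Delta_{12}$, and therefore
\begin{equation}\label{F}
F=Cw^\lambda\,\frac{\theta(y\beta)\,\theta(s/\alpha)}
{\theta(y/\alpha)\,\theta(s\beta)}
\end{equation}
for a constant $C$ and an integer $\lambda$.

\subsubsection*{Suppose that $\sigma=0$}
Then $Z_2^+$ is the divisor of zeros of $1-F$. Translation by $E[\eta]$
preserves $y$, $\mathcal A$, $\mathcal B$ and the divisor of $F$. So it
multiplies $F$ by a character, of order $N$ say. The function $F^N$ is an
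elliptic function of $y$, with divisor $N(1/\beta)-N(\alpha)$. Abel's theorem
and \eqref{distinct} show that $N\ge2$.

The zeros of $1-F^N$ on $E$ form $N$ disjoint translates of $Z_2^+$. By
\eqref{z2} their sum is at most $\mathcal A+\mathcal B$, which has degree
$2\eta^2$. Hence $N=2$, and as a function of $y$ the difference $1-F^2$ has
the zeros $(s)+(1/s)$. Abel's theorem now gives
$\alpha^2\equiv\beta^2\equiv1$. (This case is also contained in \cite{Ro}.)

\subsubsection*{Suppose that $\sigma>0$}
We assume that $\alpha^2\not\equiv1$ or $\beta^2\not\equiv1$, and derive a
contradiction.

Let $\alpha^2\not\equiv1$ and $x\in[s/\alpha]$. Then $D_2(x)=-1$ and
$D_3(x)=0$, so $Z_2^+(x)\ge1$. At the small points over $x$, both $G_2$ and
$\Delta_{02}$ vanish. By \eqref{three}, so does $\Delta_{12}$. As
$x\notin[s\beta]$, we get $y\equiv\alpha\equiv s$ at $x$. Thus
$[s/\alpha]\subset\mathcal A$. By symmetry, $[s/\gamma]\subset\mathcal A$ for
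every $\gamma\in\{\alpha^{\pm1},\beta^{\pm1}\}$ with $\gamma^2\not\equiv1$.

It follows that $\sigma$ divides $\eta$. Write $y=\xi s^n$, with
$n=\eta/\sigma\ge2$. Then $\xi\gamma^{n-1}\equiv1$ for all these $\gamma$.
Put $N=n-1$ if neither $\alpha^2$ nor $\beta^2$ is $\equiv1$, and $N=2(n-1)$
if one of them is. In both cases $(\alpha\beta)^N=q^\ell$ for an integer
$\ell$.

Since $\deg\mathcal A=(\eta-\sigma)^2$, it follows from \eqref{z2} that
$Z_2^+$ is positive at no fewer than $2\eta\sigma$ points of $\mathcal B$. At
the small points over each of them, \eqref{three} shows that either $F=1$
with $\Delta_{02},\Delta_{12}\neq0$, or $\Delta_{02}=\Delta_{12}=0$. On
$\mathcal B$ we have $y\equiv1/s$. So, by \eqref{distinct}, the second
alternative requires $s\equiv\gamma$ for a $\gamma\in\{\alpha,\beta\}$ with
$\gamma^2\equiv1$. This excludes at most $\sigma^2$ points. Hence
\begin{equation}\label{many}
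F=1\ \text{at no fewer than $2\eta\sigma-\sigma^2$ points of $\mathcal B$,}
\end{equation}
and no theta factor in \eqref{F} vanishes at these points.

If $sy=q^j$, then
\begin{equation*}
\frac{\theta(y\beta)}{\theta(y/\alpha)}
=(\alpha\beta)^{-j}\frac{\theta(\beta/s)}{\theta(1/s\alpha)},
\qquad(\alpha\beta)^{-jN}=(sy)^{-\ell}.
\end{equation*}
So at all representatives of the points in \eqref{many}, $F^N$ agrees with
\begin{equation*}
H=C^Nw^{\lambda N}(sy)^{-\ell}
\left(\frac{\theta(\beta/s)\,\theta(s/\alpha)}
{\theta(1/s\alpha)\,\theta(s\beta)}\right)^N .
\end{equation*}
The multiplier of $H$ is constant. It equals $1$, because $H=1$ on a whole
class. So $H$ is a function on $E$, with divisor $-N(D_2+D_3)\ne0$. For
either choice of $N$, its degree is $2(n-1)\sigma^2=2\eta\sigma-2\sigma^2$.
It therefore takes the value $1$ at too few points to satisfy \eqref{many}.

This contradiction shows that $\alpha^2\equiv\beta^2\equiv1$. With
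\eqref{distinct}, this is \eqref{ktype}, and Theorem~\ref{main} is proved.
\qed

\section{One more curious expansion}

In this section $a,b,c,z$ have the meaning they have in \cite{GS}. Put
\begin{equation*}
A_k=\frac{a+bq^k}{c-a(a+bq^k)},\qquad
C_k=\frac{(c-(a+1)(a+b))\,(c-(a+bq^k)^2)}
{(c-(a+1)(a+bq^k))\,(c-(a+b)(a+bq^k))}.
\end{equation*}
Theorem~3.2 of \cite{GS} states that, for $|z/b|<1$,
\begin{multline}\label{gs}
\frac{(z)_\infty}{(z/b)_\infty}=\sum_{k\ge0}C_k\,
{}_2\phi_1\!\left[\begin{matrix}1/b,z/b^2q\\z/b\end{matrix};q,A_kb^2q^{k+1}\right]\\
\times\frac{(b)_k(A_k)_k(A_kb^2q^{k+1})_\infty}{(q)_k(A_kbq)_\infty}\,(z/b)^k .
\end{multline}
The inner series is summed there for $z=b^2q$, which is resonant, and for
$z=-bq$. Suppose that none of $b$, $z$, $z/b^2$ lies in $q^\Z$. By
Theorem~\ref{main}, the inner series has a closed form as a function of its
argument exactly when $z/b$ is congruent to $-1$, $q^{1/2}$ or $-q^{1/2}$. Up
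to contiguity, the only nonresonant case not recorded in \cite{GS} is
therefore the following one.

\begin{Corollary}
Let $r^2=q$ and $v_k^2=A_kq^k$. Then
\begin{multline*}
\frac{(br;q)_\infty}{(r;q)_\infty}=\frac12\sum_{k\ge0}C_k\,
\frac{(b;q)_k\,(A_k;q)_\infty}{(q;q)_k\,(A_kbq;q)_\infty}\\
\times\left(\frac{(brv_k;r)_\infty}{(v_k;r)_\infty}
+\frac{(-brv_k;r)_\infty}{(-v_k;r)_\infty}\right)r^k .
\end{multline*}
\end{Corollary}

\begin{proof}
Put $z=br$ in \eqref{gs} and sum the inner series by \eqref{kum2}. Then
simplify with $(x^2;q)_\infty=(x;r)_\infty(-x;r)_\infty$.
\end{proof}

We have not classified the closed forms on resonant lines. There Heine's
series either terminates after a transformation or reduces to Fine's function
$\sum_n(b)_nz^n/(c)_n$. Nor have we treated longer series. The balanced
${}_4\phi_3$ and the very-well-poised ${}_8\phi_7$ also satisfy three-term
contiguous relations, so they are the natural next cases for this method.

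\end{document}
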